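\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}

\title{Even subgraphs of bounded degree in linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that for every $\eps>0$ there is a constant $b$ such that, for large $n$, every linear $3$-uniform hypergraph with $n$ vertices and $n(\log n)^{1+\eps}$ edges has a non-empty subgraph whose degrees are all even and at most $b$. The previous bound, due to Dellamonica et al., was $O(n(\log n)^2)$. We also improve their lower bound to $\Omega(n\log n/\log b)$, so the exponent $1$ cannot be lowered. The proof uses convex duality to design random walks that rarely repeat a colour.
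\end{abstract}

\section{Introduction}\label{sec:intro}

A hypergraph is \emph{linear} if any two of its edges share at most one vertex. A non-empty set of edges is an \emph{even subgraph} if every vertex lies in an even number of them, and it is \emph{$b$-bounded} if every vertex lies in at most $b$ of them. Even subgraphs are linear dependencies over $\mathbb F_2$, so any $n+1$ edges on $n$ vertices contain one. This argument says nothing about what the subgraph looks like. The problem of finding even subgraphs with few edges arises in coding theory and in the refutation of random formulas \cite{feige,nv}, and Feige's conjecture on this problem was recently proved \cite{bknpw,sh}. Here we are concerned with even subgraphs of small maximum degree.

Let $f_b(n)$ be the largest number of edges in a linear $3$-uniform hypergraph (a linear \emph{$3$-graph}) on $n$ vertices with no $b$-bounded even subgraph. This function was introduced by Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete \cite{dhl}, who obtained the following bounds.

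\begin{theorem}[Dellamonica et al.~\cite{dhl}]\label{thm:dhl}
There is an absolute constant $B$ such that, for $b\ge 12$,
\[
\frac{n\log n}{3b\log\log n}\le f_b(n)\le Bn(\log n)^2 .
\]
\end{theorem}

For $b=2$, the case of $2$-regular subgraphs, they showed that $f_2(n)=\Omega(n\log n)$ and conjectured that $f_2(n)=n^{1+o(1)}$. The conjecture was proved by Janzer, Sudakov and Tomon \cite{jst}, with the bound $n\exp(O(\sqrt{\log n\log\log n}))$. The corresponding problem for regular subgraphs of graphs is that of Erd\H os and Sauer, whose answer $\Theta(n\log\log n)$ was established in \cite{prs,js}.

Theorem~\ref{thm:dhl} places the exponent of the logarithm in $f_b(n)$ between $1$ and $2$. Our main result is that this exponent tends to $1$ as $b$ grows.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, let $b\ge 2^{19}/\eps^2$, and let $n$ be sufficiently large in terms of $\eps$. Then every linear $3$-graph with $n$ vertices and at least $n(\log n)^{1+\eps}$ edges has a $b$-bounded even subgraph.
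\end{theorem}

We also remove the factor $\log\log n$ from the lower bound and improve its dependence on $b$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that $f_b(n)\ge c\,n\log n/\log b$ for all large $n$ and all $2\le b\le n$.
\end{theorem}

A short argument shows that Theorem~\ref{thm:lower} is tight when $b$ is at least polylogarithmic.

\begin{theorem}\label{thm:large}
If $n$ is large and $(\log n)^3\le b\le n$, then $f_b(n)\le 162\,n\log n/\log b$.
\end{theorem}

Together, the three theorems determine $f_b(n)$ up to a factor $(\log n)^{o(1)}$ whenever $b$ tends to infinity, however slowly.

\begin{corollary}\label{cor:all}
If $b=b(n)\le n$ tends to infinity, then $f_b(n)=n(\log n)^{1+o(1)}/\log b$.
\end{corollary}

For a single fixed $b$, our bounds leave a factor $(\log n)^{O(1/\sqrt b)}$ undetermined, and we obtain no new upper bound for small values such as $b=2$ or $b=12$.

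The main tool for Theorem~\ref{thm:main} is a dichotomy for properly edge-coloured graphs (Lemma~\ref{lem:dichotomy}). Either the edges can be weighted so that a long random walk uses each colour only a few times, or there is a fairly dense subgraph with few colours. Estimating the number of walks with a repeated colour is a method of Janzer \cite{janzer}. A weighted version for random walks, with weights determined by the degrees, was used by Jiang, Letzter, Methuku and Yepremyan \cite{jlmy}. We instead choose the weights by a convex program, as in the fastest mixing problem of Boyd, Diaconis and Xiao \cite{bdx}, and read off the dense subgraph from its dual.

Section~\ref{sec:overview} outlines the arguments and Section~\ref{sec:prelims} collects some simple lemmas. The dichotomy is proved in Section~\ref{sec:walks} and applied to counting paths in Section~\ref{sec:paths}. Section~\ref{sec:upper} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:large}, and Section~\ref{sec:lower} contains those of Theorem~\ref{thm:lower} and Corollary~\ref{cor:all}. We end with an open question in Section~\ref{sec:conc}.

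All logarithms have base $2$, and we write $L=\log n$ throughout.

\section{Overview of the proofs}\label{sec:overview}

We regard a linear $3$-graph as a properly edge-coloured graph, in which the vertex of largest degree in each triple serves as its colour. Grouping the colours dyadically by degree splits the graph into about $L$ \emph{scales}. In the setting of Theorem~\ref{thm:main}, a typical scale has average degree about $L^{\eps}$. Short cycles are easy to deal with, so we may assume that each scale has large constant girth.

Suppose first that some scale robustly contains many paths of length $O(L)$ in which no colour is used more than a constant number of times. Then we count sequences of disjoint paths, in the manner of \cite{jst}, and find two sequences with the same ends and the same colours modulo $2$. Their symmetric difference is the required subgraph. The paths have to be long, because specifying an end costs $L$ bits.

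The difficulty is that $L$ is far larger than the degree, so such paths cannot be built greedily, and they need not exist. Lemma~\ref{lem:dichotomy} shows that if they do not, then the scale has a subgraph with $O(L)$ colours and only slightly smaller degree. We apply the lemma again inside this subgraph, asking for somewhat shorter paths. After $O(1/\eps)$ rounds we reach a subgraph in which the paths from one vertex outnumber their possible colour sets. Two of these paths form a \emph{link}: an edge set in which every colour appears an even number of times and just two vertices have odd degree.

Links from different scales can be combined freely, since each of them cancels its own colours. If no scale has many long paths, we collect $3Ln$ links and view them as the edges of an auxiliary graph. In this graph the degree exceeds the length of the paths that we need, and a simple random walk argument finishes the proof.

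The lower bound is a union of random perfect matchings, coloured from palettes whose sizes grow geometrically with ratio $O(b)$.

\section{Preliminaries}\label{sec:prelims}

By a \emph{coloured graph} we mean a simple graph with a proper edge-colouring. Its vertices and colours are its \emph{labels}, so each edge contains three labels. These triples form a linear $3$-graph, and we use the terms \emph{even} and \emph{$b$-bounded} for edge sets accordingly. For a set $B$ of labels, $G-B$ is obtained from $G$ by deleting the vertices in $B$ and the edges whose colour is in $B$. The \emph{sum} of edge sets is their symmetric difference. Paths have a first and a last vertex, and may have length $0$.

The first lemma splits a $3$-graph into scales.

\begin{lemma}\label{lem:scales}
Let $H$ be a linear $3$-graph on $n$ vertices, let $q\ge 2$, and let $r=\lfloor L/\log q\rfloor$. There is a bipartite coloured graph $G$ with at least $\frac{2}{27}e(H)$ edges, each of which corresponds to an edge of $H$, and a partition $Z_0,\dots,Z_r$ of its colours with the following properties. If $G_i$ consists of the edges with colours in $Z_i$, then every label lies in fewer than $q^{i+1}$ edges of $G_i$, and
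\begin{equation}\label{eq:scales}
\sum_{i=0}^r q^i|Z_i|\le 3e(H).
\end{equation}
\end{lemma}

\begin{proof}
In each edge of $H$ mark a vertex of largest degree. Place each vertex in $X$, $Y$ or $Z$, uniformly and independently. Keep an edge $xyz$ with marked vertex $z$ if $z\in Z$ and the pair $xy$ meets both $X$ and $Y$, and regard it as the edge $xy$ with colour $z$. Each edge is kept with probability $2/27$, so some outcome keeps enough edges. By linearity, the resulting graph is simple and properly coloured. Let $Z_i$ be the set of colours $z$ with $q^i\le d_H(z)<q^{i+1}$. Both properties follow at once.
\end{proof}

Next, we show that short cycles can be removed at a small cost.

\begin{lemma}\label{lem:girth}
Let $b\ge 2g$. Let $G$ be a coloured graph with at most $K$ colours and no $b$-bounded even subgraph, in which every label lies in at most $D$ edges. Then one can delete at most $gK(1+6D/b)$ edges from $G$ to obtain a graph of girth greater than $g$.
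\end{lemma}

\begin{proof}
Take a maximal family of edge-disjoint cycles of length at most $g$ whose union $F$ is $b$-bounded. If there were more than $K$ cycles, then by linear algebra some non-empty subfamily would use every colour an even number of times, giving a $b$-bounded even subgraph. Hence $|F|\le gK$, and at most $6gK/b$ labels lie in more than $b/2$ edges of $F$. Delete $F$ and all edges containing one of these labels. A remaining cycle of length at most $g\le b/2$ could be added to the family, so there is none.
\end{proof}

The \emph{reduction} of a walk is the non-backtracking walk obtained by repeatedly replacing a segment $uvu$ by $u$. It has the same ends as the walk, and it uses no edge more often than the walk does.

\begin{lemma}\label{lem:reduction}
Let $g\ge 2$ be even and let $G$ be a graph of girth greater than $g$. Consider $\ell$ steps of a Markov chain that moves along the edges of $G$, starts at a given vertex $x$, and has all transition probabilities at most $\kappa\le 1/4$.
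\begin{enumerate}[label=\rm(\roman*)]
\item The reduction of the walk takes any given value with probability at most $(4\kappa)^{\ell/2}$.
\item The reduction is a path with probability at least $1-\ell^2(4\kappa)^{g/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The reductions of the initial segments of the walk perform a walk on the tree whose nodes are the non-backtracking walks from $x$. If this walk ends at a given node $P$, then at least half of its steps decrease the distance to $P$. From each node there is at most one such step. A union bound over the times of these steps gives the estimate $2^\ell\kappa^{\ell/2}$, proving (i).

By the girth condition, any two vertices are joined by at most one non-backtracking walk of length at most $g/2$. So by (i), from any starting point, the chain is at a given vertex after $g/2$ steps with probability at most $(4\kappa)^{g/4}$. It follows that, with probability at least $1-\ell^2(4\kappa)^{g/4}$, no vertex is visited at two times that differ by $g/2$ or more. In that case the reduction is a path, since a non-backtracking walk needs more than $g$ steps to return to a vertex.
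\end{proof}

\section{Random walks in coloured graphs}\label{sec:walks}

A \emph{weighting} of a graph $G$ is a function $w:E(G)\to\R_{\ge0}$ that is not identically zero. Write $w(u)$ for the total weight of the edges at $u$. The \emph{$w$-walk} starts at a vertex $u$ chosen with probability proportional to $w(u)$, and moves from $u$ to $v$ with probability $w(uv)/w(u)$. It is stationary and reversible.

\begin{definition}\label{def:dispersed}
Let $\ell\ge2$ be an integer and put $\beta=1-1/\ell$. A weighting $w$ of a coloured graph $G$ is \emph{$(\kappa,\theta,\ell)$-dispersed} if the following hold.
\begin{enumerate}[label=\rm(D\arabic*)]
\item\label{D1} $w(e)\le\kappa\,w(u)$ for every edge $e$ and each end $u$ of $e$.
\item\label{D2} For every colour $c$ and every $\psi:V(G)\to\R_{\ge0}$,
\[
\sum_{uv\text{ of colour }c}2w(uv)\psi(u)\psi(v)\le\theta\sum_{uv\in E(G)}w(uv)\big(\psi(u)^2+\psi(v)^2-2\beta\psi(u)\psi(v)\big).
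\]
\end{enumerate}
\end{definition}

Informally, \ref{D2} says that the walk returns to a given colour within $\ell$ steps with probability about $\theta$ at most. The next lemma makes this precise. It is a spectral form of Khas'minskii's moment argument \cite{khas}.

\begin{lemma}\label{lem:moments}
Let $w$ be $(\kappa,\theta,\ell)$-dispersed and let $m\ge1$ be an integer. The probability that some colour appears more than $m$ times in the first $\ell$ steps of the $w$-walk is at most $4\ell^2\theta^{m-1}$.
\end{lemma}

\begin{proof}
Discard the vertices of weight zero. Let $A$ be the symmetric matrix with entries $A_{uv}=w(uv)/\sqrt{w(u)w(v)}$ on edges and $0$ elsewhere, and write $A=\sum_cA_c$ according to the colours. Let $\phi$ be the unit vector proportional to $(\sqrt{w(u)})_u$. Then $A\phi=\phi$ and $\|A\|=1$. Hence $R=(I-\beta A)^{-1}=\sum_{a\ge0}\beta^aA^a$ is positive definite, and $\|R\|\le\ell$.

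Given a real vector $x$, apply \ref{D2} with $\psi(u)=|x_u|/\sqrt{w(u)}$. As $A$ and $A_c$ have non-negative entries,
\[
|\langle x,A_cx\rangle|\le\langle|x|,A_c|x|\rangle\le\theta\langle|x|,(I-\beta A)|x|\rangle\le\theta\langle x,R^{-1}x\rangle .
\]
That is, $\|R^{1/2}A_cR^{1/2}\|\le\theta$.

For $1\le t_0<\dots<t_m\le\ell$, put $a_i=t_i-t_{i-1}-1$. The probability that steps $t_0,\dots,t_m$ all have colour $c$ is
$\langle\phi,A_cA^{a_1}A_c\cdots A^{a_m}A_c\phi\rangle$.
There are at most $\ell$ choices for $t_0$, and $\beta^{a_1+\dots+a_m}\ge\beta^\ell\ge1/4$. So the sum of these probabilities over all $t_0,\dots,t_m$ is at most
\begin{align*}
4\ell\,\langle\phi,A_c(RA_c)^m\phi\rangle
&=4\ell\,\big\langle R^{1/2}A_c\phi,\ (R^{1/2}A_cR^{1/2})^{m-1}R^{1/2}A_c\phi\big\rangle\\
&\le4\ell^2\theta^{m-1}\|A_c\phi\|^2 .
\end{align*}
Finally, the vectors $A_c\phi$ are non-negative and sum to $\phi$, so $\sum_c\|A_c\phi\|^2\le1$.
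\end{proof}

We now come to the dichotomy. Conditions \ref{D1} and \ref{D2} are linear in $w$, so if they cannot be met there is a dual certificate. We round the certificate by taking tensor powers of unit vectors, a device familiar from parallel repetition \cite{bhhrrs}, and then passing to level sets, as in Charikar's treatment of densest subgraphs \cite{charikar}.

\begin{lemma}\label{lem:dichotomy}
Let $k>0$, let $\theta\in(0,1]$ and let $\ell\ge2$ be an integer. Let $G$ be a coloured graph of average degree at least $k$. Then either $G$ has a $(4/k,\theta,\ell)$-dispersed weighting, or $G$ has a subgraph with at most $\ell$ colours and average degree at least
\[
\frac{\theta^2k}{2^{11}\log\ell}.
\]
\end{lemma}

\begin{proof}
Write $V=V(G)$ and $\kappa=4/k$, and suppose that there is no such weighting. Each instance of \ref{D1} or \ref{D2} requires a linear form in $w$ to be non-positive. The weightings of total weight $1$ form a compact simplex, so finitely many of these requirements are already inconsistent. By the minimax theorem, some convex combination of the corresponding forms has a positive coefficient at every edge.

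In this combination, let $y_{u,e}\ge0$ be the multiplier of $w(e)-\kappa w(u)$, and put $Y_u=\sum_{e\ni u}y_{u,e}$. Absorb the multipliers of the instances of \ref{D2} into their test functions, and let $\psi_{c,1},\psi_{c,2},\dots$ be the test functions for the colour $c$. Set
\[
\Psi_c(u)=\Big(\sum_j\psi_{c,j}(u)^2\Big)^{1/2},\qquad S_u=\sum_c\Psi_c(u)^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_j\psi_{c,j}(u)\psi_{c,j}(v)\le\Psi_c(u)\Psi_c(v)$. Hence the positivity of the coefficient at an edge $e=uv$ of colour $c$ gives
\begin{equation}\label{eq:dual}
2\Psi_c(u)\Psi_c(v)+(y_{u,e}-\kappa Y_u)+(y_{v,e}-\kappa Y_v)>\theta\Big(S_u+S_v-2\beta\sum_{c'}\Psi_{c'}(u)\Psi_{c'}(v)\Big).
\end{equation}
At each vertex $u$, fewer than $1/\kappa=k/4$ edges satisfy $y_{u,e}>\kappa Y_u$. Since $e(G)\ge k|V|/2$, at least $k|V|/4$ edges satisfy \eqref{eq:dual} with the terms involving $y$ and $Y$ omitted. Call these edges \emph{good}. The right-hand side of \eqref{eq:dual} is non-negative, so $S_u,S_v>0$ whenever $uv$ is good.

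Define vectors $h_u$, indexed by the colours, by $h_u(c)=\Psi_c(u)/\sqrt{S_u}$, with $h_u=0$ if $S_u=0$. For a good edge $e=uv$ of colour $c$, let
\[
p_e=h_u(c)h_v(c),\qquad\rho_e=\langle h_u,h_v\rangle\le1 .
\]
Dividing by $2\sqrt{S_uS_v}\le S_u+S_v$, we obtain $p_e>\theta(1-\beta\rho_e)$. In particular,
\begin{equation}\label{eq:prho}
p_e>\theta/\ell\qquad\text{and}\qquad\rho_e>1-p_e/\theta .
\end{equation}

\begin{claim}\label{claim:power}
For every good edge $e$ there is a power of two $s$, with $1\le s\le\ell$, such that $\rho_e^s-(\rho_e-p_e)^s\ge\theta/16$.
\end{claim}

\begin{proof}
If $p_e\ge\theta/8$, take $s=1$. Otherwise choose $s$ with $\theta/(8p_e)<s\le\theta/(4p_e)$. By \eqref{eq:prho}, we have $s\le\ell$ and $\rho_e-p_e\ge1-2p_e/\theta>0$. Therefore
\[
\rho_e^s-(\rho_e-p_e)^s\ge sp_e(\rho_e-p_e)^{s-1}\ge sp_e(1-2sp_e/\theta)\ge sp_e/2\ge\theta/16.\qedhere
\]
\end{proof}

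There are at most $2\log\ell$ possible values of $s$, so we can fix one that works for at least $k|V|/(8\log\ell)$ good edges. For a sequence $\sigma$ of $s$ colours, let $G_\sigma$ consist of the edges whose colour occurs in $\sigma$, and let $\phi_\sigma(u)=\prod_{i=1}^sh_u(\sigma_i)$. Note that $\sum_\sigma\phi_\sigma(u)^2\le1$ for every $u$. If $s$ works for the edge $e=uv$ of colour $c$, then
\[
\sum_{\sigma\ni c}\phi_\sigma(u)\phi_\sigma(v)=\rho_e^s-(\rho_e-p_e)^s\ge\frac{\theta}{16}.
\]
Write each product as a minimum times a maximum. The squares of the maxima sum to at most $2$, so the Cauchy--Schwarz inequality gives
$\sum_{\sigma\ni c}\min\{\phi_\sigma(u)^2,\phi_\sigma(v)^2\}\ge\theta^2/2^9$.

Put $\gamma=\theta^2k/(2^{12}\log\ell)$ and $U_{\sigma,t}=\{u:\phi_\sigma(u)^2>t\}$. Summing over the edges, we get
\begin{align*}
\sum_\sigma\int_0^\infty e\big(G_\sigma[U_{\sigma,t}]\big)\,dt
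&=\sum_\sigma\sum_{uv\in E(G_\sigma)}\min\{\phi_\sigma(u)^2,\phi_\sigma(v)^2\}\\
&\ge\gamma|V|\ge\gamma\sum_\sigma\int_0^\infty|U_{\sigma,t}|\,dt .
\end{align*}
The left-hand side is positive, so some non-empty $U_{\sigma,t}$ spans at least $\gamma|U_{\sigma,t}|$ edges of $G_\sigma$. This subgraph has at most $s\le\ell$ colours and average degree at least $2\gamma$.
\end{proof}

\section{Counting paths with few repeated colours}\label{sec:paths}

In this section we fix $\eps\in(0,1)$, take $n$ sufficiently large, and consider coloured graphs with at most $n$ labels. We use the parameters
\[
\lam=L^{\eps/4},\qquad\theta=L^{-\eps^2/1024},\qquad m=\lceil3072/\eps^2\rceil+1,\qquad g=2\lceil48/\eps\rceil,
\]
and $\ell_j=2\lceil L\lam^{-j/10}\rceil$ for $j\ge0$. Note that $\theta^{m-1}\le L^{-3}$ and $2L\le\ell_0\le2L+2$.

\begin{definition}
An \emph{$m$-path} is a path on which every colour appears at most $m$ times. A coloured graph is \emph{rich} if it contains at least $n^{4000}$ $m$-paths of length at most $\ell_0$.
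\end{definition}

We first show that a graph which stays rich after any small set of labels is deleted has a bounded even subgraph. The counting follows an idea from \cite{jst}.

\begin{lemma}\label{lem:rich}
Let $G$ be a coloured graph with at most $K$ colours and no $2m$-bounded even subgraph. Then $G-B$ is not rich for some set $B$ of at most $K/600$ labels.
\end{lemma}

\begin{proof}
Suppose not, and let $s=\lfloor K/(3000L)\rfloor+1$. A path of length at most $\ell_0$ has at most $5L$ labels, and $5L(s-1)\le K/600$. Choosing one path at a time, we obtain at least $n^{4000s}$ sequences of $s$ $m$-paths in which no two paths share a label.

For each sequence, record the first and last vertex of each path, and the set of colours used an odd number of times in total. There are at most $n^{2s}2^K\le n^{3002s}$ records, so two different sequences have the same record. A sequence of vertex-disjoint paths is determined by its ends and its edge set, so the two edge sets differ. Their sum is a $2m$-bounded even subgraph, a contradiction.
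\end{proof}

The next lemma converts a random walk into a supply of paths.

\begin{lemma}\label{lem:count}
Let $k\ge\sqrt\lam$ and let $\ell$ be even with $2\le\ell\le\ell_0$. Let $G$ be a bipartite coloured graph of girth greater than $g$, and let $S$ be one of its sides. Suppose that $w$ is a weighting satisfying \ref{D1} with $\kappa=4/k$, and that the first $\ell$ steps of the $w$-walk use some colour more than $m$ times with probability at most $1/8$. Then some $x\in S$ is the first vertex of at least $\frac12(k/16)^{\ell/2}$ $m$-paths that have length at most $\ell$ and end in $S$. In particular, if $k=\lam$ and $\ell=\ell_0$, then $G$ is rich.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduction}(ii), the reduction of the walk fails to be a path with probability at most $\ell_0^2(16/\sqrt\lam)^{g/4}=O_\eps(1/L)$, which is less than $1/8$. So the reduction is an $m$-path with probability at least $3/4$. The walk starts in $S$ with probability $1/2$. Hence there is $x\in S$ such that, conditioned on starting at $x$, the reduction is an $m$-path with probability at least $1/2$. This path ends in $S$ because $\ell$ is even. The count now follows from Lemma~\ref{lem:reduction}(i). For the last assertion, $\frac12(\lam/16)^L\ge n^{4000}$ when $n$ is large.
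\end{proof}

One consequence is that a graph which is not rich has few edges at vertices of high degree.

\begin{lemma}\label{lem:maxdeg}
Let $G$ be a bipartite coloured graph of girth greater than $g$ which is not rich. Then one can delete at most $4\lam n$ edges from $G$ to make its maximum degree at most $2L^3$.
\end{lemma}

\begin{proof}
Let $T$ be the set of vertices of degree greater than $2L^3$ on one side of $G$, and let $F$ be the set of edges meeting $T$. It suffices to prove that $|F|\le2\lam n$, so suppose otherwise. Starting with $F$, repeatedly delete vertices of $T$ of degree less than $L^3$, and vertices outside $T$ of degree less than $\lam$. At most $L^3|T|+\lam n<|F|$ edges are deleted, so a non-empty graph remains.

Run the stationary simple random walk on this graph for $\ell_0$ steps, and let $i<j$. As the colouring is proper, the probability that step $j$ leaves $T$ and has the colour of step $i$ is at most $L^{-3}$. By reversibility, the probability that step $i$ enters $T$ and has the colour of step $j$ is also at most $L^{-3}$. Thus, with probability at least $1-\ell_0^2L^{-3}$, whenever two steps have the same colour, the earlier one leaves $T$ and the later one enters $T$. In that case no colour appears three times. Lemma~\ref{lem:count}, with $k=\lam$ and $\ell=\ell_0$, shows that $G$ is rich, a contradiction.
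\end{proof}

\begin{definition}
Let $S$ be a side of a bipartite coloured graph. An \emph{$S$-link} is a set of edges, touching at most $5L$ vertices, such that
\begin{itemize}
\item every colour appears an even number of times, and at most $2m$ times;
\item every vertex has degree at most $4$;
\item exactly two vertices have odd degree, and both lie in $S$.
\end{itemize}
These two vertices are the \emph{ends} of the link.
\end{definition}

Iterating Lemma~\ref{lem:dichotomy} gives the main result of this section.

\begin{lemma}\label{lem:link}
Let $G$ be a bipartite coloured graph of girth greater than $g$ and average degree at least $\lam$, and let $S$ be one of its sides. If $G$ is not rich and has no $2m$-bounded even subgraph, then $G$ contains an $S$-link.
\end{lemma}

\begin{proof}
Let $J=\lceil40/\eps\rceil+1\le42/\eps$ and $k_j=\lam\theta^{3j}$. Then $k_j\ge\sqrt\lam$ for $j\le J$, and $\ell_{J-1}=2$.

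Put $G^{(0)}=G$. Given a subgraph $G^{(j)}$ of average degree at least $k_j$, apply Lemma~\ref{lem:dichotomy} to it with $k_j$, $\theta$ and $\ell_j$. In the second outcome we obtain a subgraph $G^{(j+1)}$ with at most $\ell_j$ colours and average degree at least $\theta^2k_j/(2^{11}\log\ell_j)\ge k_{j+1}$. This cannot happen for $j=J-1$, since a graph with two colours has maximum degree at most $2$. So for some $j<J$, the graph $G^{(j)}$ has a $(4/k_j,\theta,\ell_j)$-dispersed weighting.

We have $4\ell_j^2\theta^{m-1}\le1/8$, so by Lemma~\ref{lem:moments} this weighting satisfies the hypotheses of Lemma~\ref{lem:count}. As $G$ is not rich, it follows that $j\ge1$. Moreover, $G^{(j)}$ contains at least
\begin{equation}\label{eq:many}
\tfrac12(k_j/16)^{\ell_j/2}\ge\tfrac12\big(\lam^{1/4}/4\big)^{\ell_j}
\end{equation}
$m$-paths of length at most $\ell_j$ that start at a common vertex and end in $S$.

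The graph $G^{(j)}$ has at most $\ell_{j-1}$ colours, and $\ell_j\le\ell_{j-1}\le2\lam^{1/10}\ell_j$. So the number of sets of at most $\ell_j$ of its colours is at most $(3\ell_{j-1}/\ell_j)^{\ell_j}\le(6\lam^{1/10})^{\ell_j}$, which is smaller than \eqref{eq:many}. Hence two of the paths use the same set of colours an odd number of times. Their sum is non-empty, as they are distinct paths with the same first vertex. If they had the same last vertex, the sum would be a $2m$-bounded even subgraph. So their last vertices differ, and the sum is an $S$-link.
\end{proof}

\section{Even subgraphs of bounded degree}\label{sec:upper}

We are now ready to prove the two upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep the parameters of Section~\ref{sec:paths}. The assumption on $b$ gives $b\ge40m$ and $b\ge4000g$. Suppose that $H$ is a linear $3$-graph on $n$ vertices with $e(H)\ge nL^{1+\eps}$ and no $b$-bounded even subgraph. Apply Lemma~\ref{lem:scales} with $q=2$, obtaining $G$ and at most $2L$ scales $G_i$.

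\medskip\noindent\textbf{Cleaning the scales.}
Apply Lemmas~\ref{lem:girth}, \ref{lem:rich} and~\ref{lem:maxdeg} to each $G_i$, in this order. By \eqref{eq:scales}, the total number of deleted edges is at most
\[
\sum_i\Big(g|Z_i|\Big(1+\frac{6\cdot2^{i+1}}{b}\Big)+\frac{2^{i+1}|Z_i|}{600}+4\lam n\Big)\le gn+\frac{e(H)}{100}+\frac{e(H)}{100}+8\lam Ln .
\]
So at least $e(H)/20$ edges remain. From now on, $G$ and $G_i$ denote the cleaned graphs. Each $G_i$ has girth greater than $g$, is not rich, and has maximum degree at most $2L^3$. In particular, $G$ has maximum degree at most $4L^4$.

\medskip\noindent\textbf{Splitting the colours into classes.}
The \emph{low end} of an edge of $G_i$ is an end with the smaller degree in $G_i$, with ties broken arbitrarily. The \emph{type} of the edge is $(S,a)$, where $S$ is the side of $G$ containing the low end and $a$ is the power of two such that this degree lies in $[a,2a)$. At most $4\lam^2Ln=o(e(H))$ edges have $a<\lam^2$, and there are $O(\log L)$ types. So we can fix a type $(S,a)$ with $a\ge\lam^2$ whose set $E_1$ of edges has size at least $e(H)/(\log L)^2$.

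Split each $Z_i$ into $r=\lfloor a/\lam^2\rfloor$ \emph{classes}, placing its colours uniformly and independently. The class of an edge is that of its colour. For $e\in E_1$, the expected number of other edges of $E_1$ that have the same class as $e$ and the same end in $S$ is at most $2a/r\le4\lam^2$. By Markov's inequality, there is a splitting and a set $E_2\subseteq E_1$ with $|E_2|\ge|E_1|/2$ such that
\begin{equation}\label{eq:classdeg}
\text{each vertex of $S$ meets at most $9\lam^2$ edges of $E_2$ from any one class.}
\end{equation}
Both ends of an edge of $E_1\cap E(G_i)$ have degree at least $a$ in $G_i$. Hence the number of pairs $(v,C)$, where $v$ is a vertex that meets an edge of $E_2$ of class $C$, is at most
\begin{equation}\label{eq:pairs}
\sum_i r\cdot\frac{2e(G_i)}{a}\le\frac{2e(H)}{\lam^2}.
\end{equation}

\medskip\noindent\textbf{Collecting links.}
Initially all edges of $E_2$ are available. Suppose that the available edges of some class form a graph of average degree at least $\lam$, ignoring isolated vertices. By Lemma~\ref{lem:link}, this graph contains an $S$-link. Collect this link, and make unavailable
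\begin{itemize}
\item all edges of this class at the two ends of the link, and
\item all edges at any vertex that is now touched by at least $L^5$ collected links.
\end{itemize}
Repeat for as long as possible, and let $t$ be the number of collected links. Each vertex is touched by at most $2L^5$ of them.

By \eqref{eq:pairs}, at most $e(H)/\lam\le|E_2|/2$ edges are available at the end. By \eqref{eq:classdeg}, the first rule removes at most $18\lam^2t$ edges. The second rule applies to at most $5Lt/L^5$ vertices, and so removes at most $20t$ edges. Therefore
\[
t\ge\frac{|E_2|}{38\lam^2}\ge\frac{nL^{1+\eps/2}}{76(\log L)^2}\ge3Ln .
\]

Let $\Gamma$ be the multigraph on $S$ that has one edge for each collected link, joining its ends. By the first rule, the links of each class form a matching in $\Gamma$.

\begin{claim}\label{claim:sum}
If a non-empty set $F$ of edges of $\Gamma$ has even degree at every vertex, then the sum of the links in $F$ is an even subgraph of $G$.
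\end{claim}

\begin{proof}
Each link uses every colour an even number of times, and the degree of a vertex in the sum has the same parity as its degree in $F$. It remains to see that the sum is non-empty. Consider a class that occurs in $F$. The links of $F$ in this class have disjoint pairs of ends, so their sum has a vertex of odd degree and is non-empty. Links of other classes have no edge in common with this sum.
\end{proof}

\medskip\noindent\textbf{Combining the links.}
By Claim~\ref{claim:sum}, a cycle of length at most $20$ in $\Gamma$, including a pair of parallel edges, would give a $40m$-bounded even subgraph. So $\Gamma$ is a simple graph of girth greater than $20$.

Pass to a subgraph of $\Gamma$ with minimum degree at least $3L$. From a fixed vertex of it, walk for $\lceil L\rceil$ steps, each time choosing uniformly among the edges whose class has not yet been used. There are always at least $L$ choices, and the walk is non-backtracking. Let $Q_j$ be the link used at step $j$. Call the walk \emph{separated} if $Q_i$ and $Q_j$ touch no common vertex whenever $j\ge i+10$.

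Fix $j\ge i+10$ and condition on the first $j-10$ steps, which determine $Q_i$. At most $5L\cdot2L^5$ links share a vertex with $Q_i$. By the girth condition, each of them is the last edge of at most two non-backtracking walks of length $10$ from the current vertex, and each such walk is followed with probability at most $L^{-10}$. So $Q_j$ shares a vertex with $Q_i$ with probability at most $20L^{-4}$. By a union bound, the walk is separated with probability at least $1/2$. Hence there are at least $L^L/2>n$ separated walks.

A separated walk is a path in $\Gamma$, because returning to a vertex takes more than $20$ steps. Two separated walks end at the same vertex, and the sum $F$ of their edge sets satisfies the hypothesis of Claim~\ref{claim:sum}. The set $F$ contains at most two links of each class, and every vertex of $G$ is touched by at most $20$ links of $F$. In the resulting even subgraph, every colour appears at most $4m$ times and every vertex has degree at most $80$. This subgraph is $b$-bounded, a contradiction.
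\end{proof}

When $b$ is polylogarithmic, Lemma~\ref{lem:girth} can remove cycles of logarithmic length, and none of the work above is needed.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $H$ be a linear $3$-graph on $n$ vertices with no $b$-bounded even subgraph, and apply Lemma~\ref{lem:scales} with $q=\sqrt b\ge L^{3/2}$. Every label lies in fewer than $q\le b$ edges of $G_0$, so $e(G_0)\le n$ by linear algebra.

For $i\ge1$, apply Lemma~\ref{lem:girth} to $G_i$ with $g=2\lceil L\rceil+2\le3L$. By \eqref{eq:scales}, the total number of deleted edges is at most
\[
\sum_{i\ge1}3L|Z_i|\Big(1+\frac{6q^{i+1}}{b}\Big)\le\frac{21L}{q}\sum_{i\ge1}q^i|Z_i|\le\frac{63\,e(H)}{\sqrt L}\le\frac{e(H)}{27}.
\]
A graph with at most $n$ vertices and at least $2n$ edges has a subgraph of minimum degree at least $3$, and hence a cycle of length at most $g$. So fewer than $2n$ edges remain in each $G_i$. There are at most $2L/\log b+1\le3L/\log b$ scales, which gives $e(H)/27\le6nL/\log b$.
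\end{proof}

\section{The lower bound}\label{sec:lower}

Our construction is random and has many scales, in the spirit of Pyber, R\"odl and Szemer\'edi \cite{prs}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $b>n^{1/4}$, it suffices to take $\lfloor(n-1)/2\rfloor$ triples that pairwise meet in one fixed vertex. So assume that $b\le n^{1/4}$. Let $N=2\lfloor n/4\rfloor$ and $q=2^{38}b$, and let $r$ be the largest integer with $bq^r\le N/4$. Then $r=\Theta(L/\log b)$, with absolute implied constants.

Take disjoint sets $X,C_1,\dots,C_r$ with $|X|=N$ and $|C_i|=q^i$. Together they have at most $n$ elements. Choose independent uniformly random perfect matchings $M_1,\dots,M_r$ of $X$, and give each edge of $M_i$ an independent uniformly random colour from $C_i$. Delete the pairs that lie in more than one matching. The remaining coloured edges form a linear $3$-graph $H$. The expected number of deleted triples is at most $r^2$, so $e(H)\ge rN/2-2r^2$ with probability at least $1/2$. It is therefore enough to show that the expected number of $b$-bounded even subgraphs of $H$ is at most $1/3$.

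Such a subgraph, with $t$ edges, gives a graph $F$ on $X$ with all degrees even, in which each edge has a \emph{level} $i\in\{1,\dots,r\}$. Let $t_i$ be the number of edges of level $i$. Then $t_i\le bq^i\le N/4$. Also $t_i\le t/2$, because these edges form a matching and $F$ has at most $t$ non-isolated vertices.

Let $h$ be the least integer with $q^h\ge t/(16b)$. For $i<h$ we have $t_i\le(t/16)\,2^{-(h-1-i)}$, so the levels below $h$ contain at most $t/8$ edges. Level $h$ contains at most $t/2$ edges, so the levels above $h$ contain at least $3t/8$. It follows that
\begin{equation}\label{eq:PQ}
P:=\sum_{i>h}(i-h)t_i\ge\frac{3t}{8}\qquad\text{and}\qquad Q:=\sum_{i<h}(h-i)t_i\le\frac t4 .
\end{equation}

Fix a graph $F$ and levels with these properties. The probability that every edge lies in the matching of its level is at most $(2/N)^t$. For every colour to appear an even number of times, the edges of each level must split into pairs of equal colour. For a level $i>h$, this has probability at most
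\[
(t/q^i)^{t_i/2}\le\big(16b\,q^{-(i-h)}\big)^{t_i/2}\le2^{-17(i-h)t_i}.
\]
By \eqref{eq:PQ}, the probability that $F$ gives an even subgraph is thus at most
\[
(2/N)^t\,2^{-17P}\le(2/N)^t\,2^{-6t+t/4}\,2^{-(P+Q)}.
\]

Since $F$ decomposes into cycles, it can be described by a sequence of $t$ vertices cut into blocks. This gives at most $2^tN^t$ choices for $F$, each with an ordering of its edges. If the levels of the edges are $i_1,\dots,i_t$, then $P+Q=\sum_j|i_j-h|$. So the sum of $2^{-(P+Q)}$ over all choices of levels is at most $3^t$. Altogether, the expected number of $b$-bounded even subgraphs is at most
\[
\sum_{t\ge1}\big(12\cdot2^{-23/4}\big)^t\le\sum_{t\ge1}4^{-t}=\frac13.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, use Theorem~\ref{thm:large} when $b\ge L^3$. When $b<L^3$, we have $\log b=L^{o(1)}$, and for each fixed $\eps>0$ Theorem~\ref{thm:main} applies once $n$ is large.
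\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that, for every sufficiently large constant $b$,
\[
\Omega\Big(\frac{n\log n}{\log b}\Big)\le f_b(n)\le n(\log n)^{1+O(1/\sqrt b)},
\]
and that the lower bound gives the order of magnitude when $(\log n)^3\le b\le n$. The exact order for fixed $b$ remains open.

\begin{question}\label{q:fixed}
Is $f_b(n)=\Theta_b(n\log n)$ for every fixed $b\ge2$? Is there at least one constant $b$ for which $f_b(n)=n(\log n)^{1+o(1)}$?
\end{question}

We made no attempt to optimise the constants in Theorem~\ref{thm:main}, but some dependence of $b$ on $\eps$ is built into the method. Each use of Lemma~\ref{lem:dichotomy} can cost a factor $\theta^2$ in the degree, so $1/\theta$ must be much smaller than $L^{\eps}$. On the other hand, Lemma~\ref{lem:moments} is useful only when $\theta^{m-1}$ is smaller than $L^{-2}$. To answer Question~\ref{q:fixed} along these lines, one would probably need walks that remember the colours they have used and steer away from them.

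\end{document}
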